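\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\numberwithin{equation}{section}

\begin{document}

\title[Local boundedness for the DSW equation without iteration]
{Local boundedness without iteration for the diffusive wave approximation
of the shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65, 35K65}
\keywords{doubly nonlinear parabolic equations, local boundedness, barrier}

\begin{abstract}
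We give a short proof of the theorem of Singer and Vestberg that weak
solutions of
$$
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u\big)=f
$$
are locally bounded, including their quantitative estimate. The water depth
$u-z$ is compared with one function that blows up at the boundary of a
cylinder, and an ordinary differential inequality replaces De Giorgi's
iteration.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and bounded, where $n\ge2$, and let $T>0$. The
diffusive wave approximation of the shallow water equations (DSW) is the
equation
\begin{equation}\label{DSW}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u\big)=f
\quad\text{in }\Omega_T:=\Omega\times(0,T).
\end{equation}
It models water with surface level $u$ flowing over a terrain $z=z(x)$ and fed
or drained at the rate $f$. The depth of the water is $v:=u-z\ge0$. We work in
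the slow diffusion range
\begin{equation}\label{range}
0<\gamma<1,\qquad \alpha+\gamma>1.
\end{equation}

Alonso, Santillana and Dawson \cite{AlSaDa} studied \eqref{DSW} over a flat
terrain. For general $z$, local boundedness of weak solutions is due to Singer
and Vestberg \cite{SiVe}. H\"older continuity for $\gamma>1$ was treated in
\cite{SiVe2}, and existence in \cite{BoDiVe}. The purpose of this note is to
give a simpler proof of the main theorem of \cite{SiVe}.

The proof in \cite{SiVe} follows the method of De Giorgi \cite{De} in its
parabolic form \cite{DiB}. It establishes continuity in time, a mollified weak
formulation and a Caccioppoli inequality, and then iterates over sequences of
levels, cylinders and cut-off functions. The recent work of Ambrosio and
Vestberg \cite{AmVe} on a related doubly nonlinear equation also rests on time
mollification and De Giorgi's iteration. The usual alternative is Moser's
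iteration, see for instance \cite{Li}, which needs shrinking cylinders as well.

The cylinders have to shrink because a cut-off function bounds the energy on
one set by an integral over a larger set. We avoid this by moving the cut-off
function $\zeta$ inside the truncation. With the barrier $\psi=K\zeta^{-n}$,
our test function is
$$
g=\big(\min\{v/\psi,2\}-k\big)_+,\qquad 1\le k<2.
$$
It vanishes on the boundary of the cylinder by itself, so both sides of the
energy estimate are integrals over the same set $\{v>k\psi\}$. Its gradient is
carried by the set $\{\psi<v<2\psi\}$, where $v^\alpha$ is comparable to a
known weight. This removes the mismatch between the powers of $v$ in the
parabolic and the diffusion term. Finally, the exponent $n$ is chosen so that
Sobolev's inequality returns the weight that appears on the right-hand side of
the energy estimate. For a weighted integral $Y(k)$ of $g$ we obtain
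$Y^{1-\delta}\le-cY'$, which forces $Y$ to vanish before $k=2$ if $K$ is large.
Thus $v\le2\psi$. The argument needs no iteration and no continuity in time.

The individual devices are classical. The closing differential inequality is
the one used for global bounds by Ladyzhenskaya and Ural'tseva
\cite[Ch.~2, Lemma~5.1]{LaUr} and by Hartman and Stampacchia \cite{HaSt}.
Tilli \cite{Ti} replaced the iteration by a differential inequality in the
interior theory of linear elliptic equations. Barriers that blow up at the
boundary go back to Keller \cite{Ke} and Osserman \cite{Os}, although we use
no comparison principle. Truncation between two levels is familiar from
Boccardo and Gallou\"et \cite{BoGa}, and the treatment of the time derivative
by convexity comes from Alt and Luckhaus \cite{AltLu}. Our contribution is to
combine them by means of the function $g$ above.

Section \ref{sec:setting} states the theorem. Section \ref{sec:prelim}
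introduces the barrier and justifies testing with $g$. The energy estimate is
derived in Section \ref{sec:energy}, and Section \ref{sec:bounded} concludes
the proof.

\section{Setting and main result}\label{sec:setting}

We abbreviate
$$
p:=\gamma+1,\qquad \lambda:=\alpha+\gamma,\qquad
\beta:=\frac{\lambda}{\gamma},\qquad m:=\frac{\beta+1}{\beta}.
$$
As in \cite{SiVe}, it is $v^\beta$ that is required to have a spatial
gradient, and the flux in \eqref{DSW} is understood as
$$
A:=\beta^{-\gamma}\,\big|\nabla v^\beta+\beta v^{\beta-1}\nabla z\big|^{\gamma-1}
\big(\nabla v^\beta+\beta v^{\beta-1}\nabla z\big).
$$

\begin{defin}\label{def:weak}
Let $f\in L^{p/\gamma}(\Omega_T)$ and $z\in W^{1,\beta p}(\Omega)$. A function
$u$ is a \emph{weak solution} of \eqref{DSW} if $v=u-z\ge0$,
$v^\beta\in L^p(0,T;W^{1,p}(\Omega))$, and
\begin{equation}\label{weak}
\iint_{\Omega_T}(A\cdot\nabla\varphi-v\,\partial_t\varphi)\d x\d t
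=\iint_{\Omega_T}f\varphi\d x\d t
\quad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\end{equation}
\end{defin}

The estimate is formulated on the cylinders
$Q_\rho:=B_\rho(x_o)\times(t_o-\rho^m,t_o+\rho^m)$.

\begin{theo}\label{thm:main}
Assume \eqref{range}, and let $u$ be a weak solution of \eqref{DSW} with
\begin{equation}\label{data}
f\in L^\sigma(\Omega_T),\qquad z\in W^{1,\beta p\sigma}(\Omega)
\qquad\text{for some }\sigma>\frac{n+p}{p}.
\end{equation}
Then $u$ is locally bounded. If $Q_\rho\Subset\Omega_T$ and $0<\rho\le1$, then
\begin{equation}\label{main}
\esssup_{Q_{\rho/2}}\,(u-z)\le
c\bigg[1+\rho^{-(n+p)}\iint_{Q_\rho}(u-z)^{\beta p}\d x\d t\bigg]^{\frac1{\beta+1}},
\end{equation}
where $c$ depends only on $n$, $\alpha$, $\gamma$, $\sigma$,
$\|f\|_{L^\sigma(\Omega_T)}$ and $\|\nabla z\|_{L^{\beta p\sigma}(\Omega)}$.
\end{theo}

\begin{rem}
This contains the main theorem of \cite{SiVe}. Since $\rho\le1$, the right-hand
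side of \eqref{main} is at most
$$
c\,\rho^{-\frac{n+\gamma+1}{\beta+1}}
\bigg[1+\iint_{Q_\rho}(u-z)^{\beta(\gamma+1)}\d x\d t\bigg]^{\frac1{\beta+1}},
$$
which is the bound stated there. The hypothesis
$f\in L^{\sigma p/\gamma}(\Omega_T)$ of \cite{SiVe} implies the one in
\eqref{data}. That $f\in L^\sigma$ is enough was shown in \cite{AmVe} for the
equation considered there.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

From now on $u$ and $Q:=Q_\rho$ are as in Theorem \ref{thm:main}, and
$B:=B_\rho(x_o)$. Pointwise statements are meant almost everywhere. By
\eqref{range} we have
$$
1<m<p<2\le n,\qquad \beta>\lambda>1,\qquad \beta p=\lambda+\beta>2.
$$
In particular $v\in L^2(\Omega_T)$. Moreover $A\in L^{p/\gamma}(\Omega_T)$,
because Young's inequality gives
$|A|^{p/\gamma}\le c(|\nabla v^\beta|^p+v^{\beta p}+|\nabla z|^{\beta p})$.

\subsection{Auxiliary tools}
We use the chain rule for compositions of Sobolev functions with piecewise
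$C^1$ Lipschitz functions \cite[Theorem~7.8]{GiTr}, and Sobolev's inequality
on a ball \cite[\S5.6]{Ev}:
\begin{equation}\label{sobolev}
\bigg[\int_B|w|^{\frac{np}{n-p}}\d x\bigg]^{\frac{n-p}{n}}
\le c(n,p)\int_B\big(|\nabla w|^p+\rho^{-p}|w|^p\big)\d x,
\qquad w\in W^{1,p}(B).
\end{equation}
For $a,b\in\R^n$, the convexity of $|\cdot|^p$ yields
\begin{equation}\label{convex}
p\,|a+b|^{p-2}(a+b)\cdot a\ \ge\ |a+b|^p-|b|^p\ \ge\ \tfrac12|a|^p-2|b|^p.
\end{equation}

\subsection{The barrier}
Let $K\ge1$ be a constant, to be chosen in Section \ref{sec:bounded}. On $Q$ we
define a cut-off function, a barrier and a weight by
$$
\zeta:=1-\max\Big\{\frac{|x-x_o|}{\rho},\frac{|t-t_o|}{\rho^m}\Big\},
\qquad \psi:=K\zeta^{-n},\qquad \omega:=(\rho\zeta)^{-p}\psi^\lambda.
$$
We have $0<\zeta\le1$, $\psi\ge K\ge1$, $|\nabla\zeta|\le\rho^{-1}$ and
$|\partial_t\zeta|\le\rho^{-m}\le\rho^{-p}$. Therefore
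\begin{equation}\label{barrier}
\rho^{-p}\psi^\lambda\le\omega,\qquad
\psi^{\lambda-p}|\nabla\psi|^p\le n^p\omega,\qquad
|\partial_t\psi|\le n\omega.
\end{equation}
Set $E_k:=Q\cap\{v>k\psi\}$. From $\zeta^{-p}\le\zeta^{-n\beta}=(\psi/K)^\beta$
we get
\begin{equation}\label{start}
\omega\le\rho^{-p}K^{-\beta}v^{\beta p}\quad\text{on }E_1,
\end{equation}
so $\omega$ is integrable over $E_1$.

\subsection{The test function}
Let $\eta:=1/\psi$ in $Q$ and $\eta:=0$ elsewhere. This is a Lipschitz function
with values in $[0,1]$. For $1\le k<2$ put
$$
G(s):=(\min\{s,2\}-k)_+,\qquad g:=G(\eta v).
$$
Then $0\le g\le\chi_{E_k}$, and we read $\psi g^2$ as zero outside $Q$. The
function $\max\{v,1\}$ is a Lipschitz function of $v^\beta$, and
$g=G(\eta\max\{v,1\})$. Hence both belong to $L^p(0,T;W^{1,p}(\Omega))$, and
$\nabla g=0$ outside the set $S:=Q\cap\{k\psi<v<2\psi\}$. On $S$ we have $v>1$,
and we write $\nabla v$ for the gradient of $\max\{v,1\}$. The chain rule gives
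\begin{equation}\label{flux}
A=v^\alpha|\nabla v+\nabla z|^{p-2}(\nabla v+\nabla z)\quad\text{on }S.
\end{equation}

The next lemma is the only place where the equation is used.

\begin{lem}\label{lem:test}
For almost every $\tau\in(0,T)$, with $\Omega_\tau:=\Omega\times(0,\tau)$,
$$
\frac12\int_B(\psi g^2)(x,\tau)\d x+\iint_{\Omega_\tau}A\cdot\nabla g\d x\d t
\le\iint_{E_k}\big(|f|+2|\partial_t\psi|\big)\d x\d t.
$$
\end{lem}

\begin{proof}
We suppress the variable $x$ and set $v(t):=0$ for $t<0$. For small $h>0$ the
function $\varphi(t):=\frac1h\int_t^{t+h}g(s)\chi_{\{s<\tau\}}\d s$ has compact
support in $\Omega_T$, with $\nabla\varphi\in L^p$ and
$\varphi,\partial_t\varphi\in L^\infty$. By mollification it is admissible in
\eqref{weak}, and we obtain
\begin{equation}\label{steklov}
\iint_{\Omega_\tau}\frac{v(t)-v(t-h)}{h}\,g(t)\d x\d t
=\iint_{\Omega_T}(f\varphi-A\cdot\nabla\varphi)\d x\d t.
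\end{equation}
As $h\downarrow0$, the right-hand side tends to
$\iint_{\Omega_\tau}(fg-A\cdot\nabla g)\d x\d t$.

The function $H(t,r):=\int_0^rG(\eta(t)s)\d s$ is convex in $r$, and its
derivative at $r=v(t)$ is $g(t)$. Thus
$$
\big(v(t)-v(t-h)\big)g(t)\ge H(t,v(t))-H(t,v(t-h)).
$$
After a shift in time, the left-hand side of \eqref{steklov} is therefore at
least
$$
\frac1h\int_{\tau-h}^\tau\int_\Omega H(t,v(t))\d x\d t
-\iint_{\Omega_{\tau-h}}\frac{H(t+h,v(t))-H(t,v(t))}{h}\d x\d t.
$$
Since $\frac12\psi g^2\le H(t,v(t))\le v(t)$, for almost every $\tau$ the first
term has a limit, which is at least $\frac12\int_B(\psi g^2)(x,\tau)\d x$. The
difference quotient in the second term is dominated by
$\|\partial_t\eta\|_\infty v^2\in L^1(\Omega_T)$ and converges almost
everywhere to
$$
\partial_t\eta\int_0^v s\,G'(\eta s)\d s.
$$
Here $G'(\eta s)$ is the indicator function of $k\psi<s<2\psi$. So this limit
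vanishes outside $E_k$, and on $E_k$ its modulus is at most
$2\psi^2|\partial_t\eta|=2|\partial_t\psi|$. The claim follows by letting
$h\downarrow0$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

Both data enter through the single function $F:=|f|+|\nabla z|^{\beta p}$.

\begin{lem}\label{lem:energy}
There is a constant $c=c(n,\alpha,\gamma)$ such that, for $1\le k<2$,
$$
\esssup_{\tau\in(0,T)}\int_B(\psi g^2)(x,\tau)\d x
+\iint_Q\psi^\lambda|\nabla g|^p\d x\d t
\le c\iint_{E_k}(\omega+F)\d x\d t.
$$
\end{lem}

\begin{proof}
On $S$ we have $v=(g+k)\psi$ with $1\le g+k\le2$. Hence
$$
\nabla v+\nabla z=\psi(\nabla g+b),\qquad\text{where }\
b:=\frac{(g+k)\nabla\psi+\nabla z}{\psi}.
$$
By \eqref{flux} and \eqref{convex},
$$
pA\cdot\nabla g
=p\,(g+k)^\alpha\psi^\lambda|\nabla g+b|^{p-2}(\nabla g+b)\cdot\nabla g
\ge\tfrac12\psi^\lambda|\nabla g|^p-2^{\alpha+1}\psi^\lambda|b|^p.
$$
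Note that $\lambda-p<\alpha$ and $\frac\alpha\lambda+\frac1\beta=1$. So
\eqref{barrier} and Young's inequality give
$$
\psi^\lambda|b|^p\le c\big(\omega+\psi^\alpha|\nabla z|^p\big)
\le c\big(\omega+\psi^\lambda+|\nabla z|^{\beta p}\big)\le c(\omega+F).
$$
Recall that $\nabla g=0$ outside $S\subset E_k$ and that
$|\partial_t\psi|\le n\omega$. Inserting these bounds in Lemma \ref{lem:test}
and taking the essential supremum over $\tau$ proves the lemma.
\end{proof}

\section{Local boundedness of weak solutions}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon\in(0,1]$ be a number to be fixed at the end, and set
$$
K:=\bigg[1+\epsilon^{-1}\rho^{-(n+p)}\iint_Qv^{\beta p}\d x\d t\bigg]^{\frac1{\beta+1}},
\qquad N:=K\rho^n,\qquad M(k):=\frac1N\iint_{E_k}\omega\d x\d t.
$$
By \eqref{start} we have $M(k)\le M(1)\le\epsilon$ for $1\le k<2$. The
constants below have the dependence stated in the theorem. In particular, they
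do not depend on $\epsilon$, $K$, $k$ or $\rho$.

We first bound the right-hand side in Lemma \ref{lem:energy}. Put
$\theta:=1-\frac1\sigma$ and $\kappa:=\theta(1+\frac pn)$. The condition on
$\sigma$ says exactly that $\kappa>1$. Since $\omega\ge K\rho^{-p}$, we have
$|E_k|\le\rho^{n+p}M(k)$, and thus
$|E_k|^\theta\le\rho^{n\kappa}M(k)^\theta\le NM(k)^\theta$. Moreover
$\|F\|_{L^\sigma(Q)}\le c$ by \eqref{data}, as $Q$ has height at most $2$.
H\"older's inequality and $M(k)\le1$ now give
\begin{equation}\label{rhs}
\iint_{E_k}(\omega+F)\d x\d t
\le NM(k)+\|F\|_{L^\sigma(Q)}|E_k|^\theta\le cNM(k)^\theta.
\end{equation}

Next we apply Sobolev's inequality to $w:=\psi^{\lambda/p}g$. By
\eqref{barrier},
$$
|\nabla w|^p+\rho^{-p}w^p\le c\big(\psi^\lambda|\nabla g|^p+\omega\chi_{E_k}\big).
$$
By Lemma \ref{lem:energy} and \eqref{rhs}, the integral of this over $Q$ is at
most $cNM(k)^\theta$. In particular $w(\cdot,t)\in W^{1,p}(B)$ for almost every
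time $t$ in $Q$. Let $q:=p+\frac{2p}n$. Our choice of the barrier means that
$\psi^{\lambda+p/n}=N^{p/n}\omega$. Using H\"older's inequality and
\eqref{sobolev} on each time slice, and then Lemma \ref{lem:energy} and
\eqref{rhs} once more, we find
\begin{align*}
N^{\frac pn}\iint_Qg^q\omega\d x\d t
&=\iint_Qw^p(\psi g^2)^{\frac pn}\d x\d t\\
&\le c\bigg[\esssup_{\tau\in(0,T)}\int_B(\psi g^2)(x,\tau)\d x\bigg]^{\frac pn}
\iint_Q\big(|\nabla w|^p+\rho^{-p}w^p\big)\d x\d t\\
&\le cN^{1+\frac pn}M(k)^\kappa.
\end{align*}
Since $g$ vanishes outside $E_k$, H\"older's inequality for the measure
$N^{-1}\omega\d x\d t$ yields
\begin{equation}\label{key}
Y(k):=\frac1N\iint_Qg\,\omega\d x\d t
\le\big(cM(k)^\kappa\big)^{\frac1q}M(k)^{1-\frac1q}
\le cM(k)^{1+\frac{\kappa-1}q}.
\end{equation}

This is a differential inequality. Indeed, $g=\int_k^2\chi_{E_s}\d s$, so
$Y(k)=\int_k^2M(s)\d s$ is Lipschitz continuous with $Y'=-M$ and
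$Y(1)\le\epsilon$. With $\delta:=\frac{\kappa-1}{q+\kappa-1}\in(0,1)$ and a
constant $c_o$, \eqref{key} reads
$$
Y^{1-\delta}\le-c_oY'\quad\text{almost everywhere in }(1,2).
$$
If $Y$ were positive on all of $[1,2)$, then $(Y^\delta)'\le-\delta/c_o$ there,
and integration would give $\delta/c_o\le Y(1)^\delta\le\epsilon^\delta$. We
now fix $\epsilon$ so small that $\epsilon^\delta<\delta/c_o$. Then $Y(k)=0$
for some $k<2$, and consequently
$$
v\le2\psi=2K\zeta^{-n}\quad\text{in }Q.
$$
On $Q_{\rho/2}$ we have $\zeta\ge\frac12$ and hence $v\le2^{n+1}K$, which
proves \eqref{main}. Finally, $z$ is locally bounded by Morrey's embedding,
because $\beta p\sigma>n$. As $v\ge0$, it follows that $u=v+z$ is locally
bounded.
\end{proof}

\end{document}
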